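\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}

\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fc}{\mathfrak c}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\Ssq}{S_{\mathrm{sq}}}

\title{Squarefree values of $L_2$-norms of $\mathrm{SL}_2(\Z)$ matrices}
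\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cR(\gamma)$ be the sum of the squares of the entries of $\gamma\in\SL_2(\Z)$. Fix any norm on real $2\times2$ matrices. We prove that, among the $N(X)$ matrices $\gamma\in\SL_2(\Z)$ of norm at most $X$, the number with $\cR(\gamma)$ squarefree is
\[
\fS N(X)+O\bigl(X^{5/3}(\log X)^{-1/10}\bigr),
\]
where $\fS$ is the expected Euler product. The previous error terms were $X^{19/10+o(1)}$ for the maximum norm, due to I.~E.~Shparlinski and Y.~Xiao (2026), and $X^{11/6+o(1)}$ for the Euclidean norm, due to A.~Sedunova (2026). The proof is spectral and unconditional. We also show that for the maximum norm the error term is not $o(X)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and set-up}
Write $\Gamma=\SL_2(\Z)$ and
\[
\cR(\gamma)=a_1^2+a_2^2+a_3^2+a_4^2
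\qquad\text{for}\quad
\gamma=\begin{pmatrix}a_1&a_2\\a_3&a_4\end{pmatrix}.
\]
We fix an arbitrary norm $\|\cdot\|$ on the space of real $2\times2$ matrices and consider
\begin{gather*}
\Gamma_X=\{\gamma\in\Gamma:~\|\gamma\|\le X\},\qquad N(X)=\#\Gamma_X,\\
\Ssq(X)=\#\{\gamma\in\Gamma_X:~\cR(\gamma)\text{ is squarefree}\}.
\end{gather*}

Friedlander and Iwaniec~\cite{FI} determined the order of magnitude of the number of prime values of $\cR(\gamma)$, assuming a hypothesis of Elliott--Halberstam type. Squarefree values can be counted unconditionally. For the maximum norm $\|\gamma\|_\infty=\max_i|a_i|$, Shparlinski and Xiao~\cite[Theorem~1.1]{SX} used the $\delta$-method to show that
\begin{equation}
\label{eq:SX}
\Ssq(X)=\fS N(X)+O\bigl(X^{19/10+o(1)}\bigr),
\end{equation}
with $\fS$ as in~\eqref{eq:beta} below. For the Euclidean norm, Sedunova~\cite[Theorem~1]{Sed} obtained the error term $O(X^{11/6+o(1)})$, which is $O(x^{11/12+o(1)})$ in her variable $x=X^2$. Here we improve both results, by an argument which applies to every norm.

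\subsection{Main results}
Let $\chi$ be the nontrivial character modulo $4$. For odd $m$ we put
\begin{equation}
\label{eq:beta}
\beta_m=\frac1m\prod_{p\mid m}\frac{p-\chi(p)}{p+\chi(p)},
\qquad\text{and}\qquad
\fS=\prod_{p>2}(1-\beta_{p^2}).
\end{equation}

\begin{thm}
\label{thm:main}
For any fixed norm, as $X\to\infty$,
\[
\Ssq(X)=\fS N(X)+O\bigl(X^{5/3}(\log X)^{-1/10}\bigr).
\]
\end{thm}

The first step is an estimate for
\[
A_m(X)=\#\{\gamma\in\Gamma_X:~m\mid\cR(\gamma)\},
\]
which may be compared with~\cite[Lemma~6.3]{SX} and~\cite[Lemma~2]{Sed}.

\begin{thm}
\label{thm:Am}
For any fixed norm, uniformly over odd $m\ge1$,
\[
A_m(X)=\beta_mN(X)+O\bigl(m^{-2/5}X^{8/5+o(1)}\bigr).
\]
\end{thm}

Theorem~\ref{thm:Am} becomes trivial at $m=X^{2/3}$, and by itself it gives the error term $X^{5/3+o(1)}$ for $\Ssq(X)$. To get below $X^{5/3}$, we remove all logarithmic losses near this point and then gain a constant factor from each prime divisor of $m$.

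Square-root cancellation would suggest the error term $X^{1+o(1)}$. We do not reach this, nor any exponent below $5/3$. We do show that no exponent below $1$ is possible in~\eqref{eq:SX}.

\begin{thm}
\label{thm:omega}
For the maximum norm,
\[
\limsup_{X\to\infty}X^{-1}\left|\Ssq(X)-\fS N(X)\right|>0.
\]
\end{thm}

\subsection{General notation and conventions}
Throughout, $X$ is sufficiently large and $\cL=\log\log X$. The constants implied by $O$, $\ll$ and $\asymp$ may depend on the norm and on parameters described as fixed. They never depend on the moduli $m$ and $q$.

The letter $p$ is reserved for primes, and $\mu$, $\tau$, $\varphi$, $\omega$ are the usual arithmetic functions. We write $\e_q(t)=\exp(2\pi it/q)$. The Euclidean norm of a vector or matrix is $|\cdot|$, so that $|g|^2=\cR(g)$, while Hilbert space norms are denoted by $\|\cdot\|_2$. The transpose and the adjugate of $g$ are $g^t$ and $\adj g$.

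\subsection{Outline of the approach}
We detect the condition $m\mid\cR(\gamma)$ by Ramanujan sums $c_q(\cR(\gamma))$ with $q\mid m$. Each of them is bi-invariant under a subgroup $\Lambda\subseteq\Gamma$ of index about $2^{-\omega(q)}q^2$, and so defines an operator on $L^2(\SL_2(\R)/\Lambda)$. This operator has norm at most $q^{3/2}$. On functions of small support it is smaller by a factor of about $2^{-\omega(q)/2}$, which is the source of the logarithmic saving.

A smoothed version of our count is a matrix coefficient in this space. In Section~\ref{sec:ball} we bound the action of the ball $\|g\|\le X$ in each irreducible representation. The convexity of the ball limits the cost of smoothing at relative scale $1/T$ to about $T^{3/2}$. In Section~\ref{sec:measure} we show, by counting elements of $\Lambda$, that possible exceptional eigenvalues are harmless, as is the spectrum just above $1/4$.

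Several of these ideas come from earlier work. The closest is that of Grimmelt and Merikoski~\cite{GM1,GM2}, who apply spectral theory on $\SL_2(\R)$ directly to the determinant equation and use the Cauchy--Schwarz inequality over many orbits at once. For smooth sums of $\tau(n)\tau(n+1)$ over $n\asymp x$, they reach squarefree moduli up to $x^{0.281}$, and up to $x^{1/3-\varepsilon}$ under Selberg's eigenvalue conjecture~\cite[Corollary~1.3]{GM1}. Bounding the exceptional spectrum by a lattice point count goes back to Huxley~\cite{Hux} and to Sarnak and Xue~\cite{SaXu}, and is also used in~\cite{GM2}. Stabilisers replace principal congruence subgroups in~\cite{HK}. Smoothing on the group and expansions in rotation types are standard in lattice point counting; see~\cite{GN,BKS}.

\section{Local densities and upper bounds}

\subsection{Densities and Ramanujan sums}
Let $\cG_m=\SL_2(\Z/m\Z)$. By~\cite[Lemma~2.1 and Corollary~2.2]{SX}, the value $\cR(\gamma)$ is never divisible by $4$, and for odd $m$ the proportion of $g\in\cG_m$ with $\cR(g)\equiv0\bmod m$ equals $\beta_m$. In particular,
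\begin{equation}
\label{eq:Mobius}
\Ssq(X)=\sum_{d\text{ odd}}\mu(d)A_{d^2}(X),
\qquad
\fS=\sum_{d\text{ odd}}\mu(d)\beta_{d^2}.
\end{equation}
From~\eqref{eq:beta} we have $\beta_m\ll m^{-1}(\log\log3m)^2$. Let $c_q(n)$ be the Ramanujan sum and let $\kappa_q$ be the mean value of $c_q(\cR(g))$ over $g\in\cG_q$. Then
\begin{equation}
\label{eq:Ram}
\one_{m\mid n}=\frac1m\sum_{q\mid m}c_q(n),
\qquad
\beta_m=\frac1m\sum_{q\mid m}\kappa_q.
\end{equation}

\subsection{A congruence subgroup}
For odd $q$ define
\[
\Lambda=\{\gamma\in\Gamma:~\gamma\gamma^t\text{ is a scalar matrix modulo }q\}.
\]
This group contains $-I$ and the principal congruence subgroup of level $q$. Multiplying $\gamma$ on either side by an element of $\Lambda$ multiplies $\cR(\gamma)=\tr\gamma\gamma^t$ by a unit modulo $q$, and so preserves $c_q(\cR(\gamma))$. Choose representatives $\gamma_1,\ldots,\gamma_J$ of $\Gamma/\Lambda$ and put
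\[
C=\bigl(c_q(\cR(\gamma_i^{-1}\gamma_j))\bigr)_{i,j=1}^J.
\]
Since $\cR(\gamma^{-1})=\cR(\gamma)$, this matrix is symmetric. Its rows are permutations of each other, and we denote their common Euclidean length by $\fc_q$.

Part~(i) below is a version of the eigenvalue bound behind Vinh's point-line incidence theorem~\cite{Vinh}.

\begin{lem}
\label{lem:finite}
For odd $q$, the following hold:
\begin{itemize}
\item[(i)] the operator norm of $C$ is at most $q^{3/2}$;
\item[(ii)] $\fc_q\ll2^{-\omega(q)/2}q^{3/2}(\log\log3q)^2$;
\item[(iii)] $\cR(\gamma)^2\equiv4\bmod q^2$ for all $\gamma\in\Lambda$.
\end{itemize}
\end{lem}

\begin{proof}
The pairing $[P,P']=\tr(P'\adj P)$ is bilinear and perfect on the $q^3$ symmetric matrices modulo $q$. Hence the matrix $(\e_q([P,P']))_{P,P'}$ has operator norm $q^{3/2}$. For $P_j=\gamma_j\gamma_j^t$ we have $\cR(\gamma_i^{-1}\gamma_j)=[P_i,P_j]$, and thus
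\[
\sum_{i,j}x_iy_jC_{ij}
=\frac1{\varphi(q)}\sum_{a,b\in(\Z/q\Z)^*}\ \sum_{i,j}x_iy_j\,\e_q([aP_i,bP_j]).
\]
By the definition of $\Lambda$, the $\varphi(q)J$ matrices $aP_j$ are distinct modulo $q$. So the right-hand side is at most $q^{3/2}|x||y|$ in absolute value, proving~(i).

The congruence $xz-y^2\equiv1\bmod p$ has $p^2+\chi(p)p$ solutions, all nonsingular. Considering the matrices $aP_j$ with $a^2\equiv1\bmod q$, we deduce that
\[
2^{\omega(q)}J\le q^2\prod_{p\mid q}(1+1/p).
\]
Moreover, $\fc_q^2/J$ is the mean value of $c_q(\cR(g))^2$ over $\cG_q$. This is multiplicative in $q$, and for $q=p^\nu$ it is at most
\[
p^{2\nu}\beta_{p^\nu}+p^{2\nu-2}\beta_{p^{\nu-1}}\le p^\nu(1-1/p)^{-3}.
\]
Therefore $\fc_q^2\le2^{-\omega(q)}q^3(q/\varphi(q))^4$, which gives~(ii).

Finally, if $\gamma\gamma^t$ has diagonal entries $x,z$ and off-diagonal entry $y$, then $\cR(\gamma)^2-4=(x-z)^2+4y^2$. This implies~(iii).
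\end{proof}

\subsection{Upper bounds}
Let $r(n)$ count the representations of $n$ as a sum of two integer squares. As in~\cite{FI}, the identities
\[
(a_1\pm a_4)^2+(a_2\mp a_3)^2=\cR(\gamma)\pm2
\]
give
\begin{equation}
\label{eq:fibre}
\#\{\gamma\in\Gamma:~\cR(\gamma)=n\}\le r(n-2)r(n+2)\le n^{o(1)}.
\end{equation}

\begin{lem}
\label{lem:upper}
For all $m\ge1$ we have $A_m(X)\le m^{-1}X^{2+o(1)}$. For odd $m\le X^{3/4}$ we have $A_m(X)\ll m^{-1}X^2\cL^2$.
\end{lem}

\begin{proof}
The first bound follows from~\eqref{eq:fibre}. For the second, we use the following special case of the theorem of Nair and Tenenbaum in arithmetic progressions~\cite[Corollary~1]{NT}. If $f$ is multiplicative, $0\le f\le\tau$, and $m\le x^{1/2}$ is odd, then for large $x$
\[
\sum_{\substack{x<n\le2x\\m\mid n}}f(n-2)f(n+2)
\ll\frac xm\prod_{\substack{2<p\le x\\p\nmid m}}\left(1-\frac2p\right)\left(1+\frac{f(p)}p\right)^2.
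\]
For $f=r/4$ we have $f(p)=1+\chi(p)$, so the product is $O((m/\varphi(m))^2)$. We sum this over dyadic $x$ with $X^{3/2}\le x\ll X^2$, and use~\eqref{eq:fibre} for smaller $n$.
\end{proof}

\section{Background on representations of $\SL_2(\R)$}

\subsection{Coordinates and smoothing}
Let $G=\SL_2(\R)$, with Haar measure normalised by $\vol(G/\Gamma)=1$. Let $k_\alpha$ be the counterclockwise rotation through $\alpha$, and put
\[
\vv_\alpha=\begin{pmatrix}\cos\alpha\\\sin\alpha\end{pmatrix},
\qquad
a(s)=\begin{pmatrix}s&0\\0&1/s\end{pmatrix},
\qquad
\rho(\alpha,\beta)=\|\vv_\alpha\vv_\beta^t\|.
\]
The function $\rho$ is Lipschitz and $\pi$-periodic in each variable, and $\rho\asymp1$. Up to constant factors, the Haar measure is
\begin{align}
\label{eq:Cartan}
&(s-s^{-3})\,ds\,d\alpha\,d\beta
&&\text{for }g=k_\alpha a(s)k_{-\beta},\ s\ge1,\\
\label{eq:Iwasawa}
&y^{-2}\,dx\,dy\,d\beta
&&\text{for }g=k_\alpha\begin{pmatrix}y&x\\0&1/y\end{pmatrix}k_{-\beta},\ y>0,
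\end{align}
where $\alpha$ is fixed in~\eqref{eq:Iwasawa}. Let $F=F_X$ be the characteristic function of $\{g\in G:~\|g\|\le X\}$. Since $\|k_\alpha a(s)k_{-\beta}\|=s\rho(\alpha,\beta)+O(1/s)$, there is a constant $c_0>0$ with
\begin{equation}
\label{eq:vol}
\int_GF(g)\,dg=c_0X^2+O(1).
\end{equation}
We also need the Harish-Chandra function and its elementary bound
\begin{equation}
\label{eq:Xi}
\Xi(g)=\frac1\pi\int_0^\pi|g\vv_\beta|^{-1}d\beta\ll|g|^{-1}\log(2|g|).
\end{equation}

Fix a smooth function $\psi\ge0$ supported in $[-1,1]$ with $\psi(0)>0$. For $0<h\le1/2$, let $\eta_h(g)$ be the multiple of $\psi(|g-I|^2/h^2)$ whose integral over $G$ is $1$. It is invariant under inversion and under conjugation by rotations, and $\|\eta_h\|_2\ll h^{-3/2}$. For a parameter $T\ge1$ we put
\[
\eta=\eta_{h_0/T}.
\]
Here $h_0>0$ is fixed and so small that, for all $x,y$ in the support of $\eta$, the norms $\|xgy\|$ and $\|g\|$ differ by at most $\|g\|/(4T)$. Then
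\begin{equation}
\label{eq:sandwich}
\eta*F_{X_-}*\eta\le F_X\le\eta*F_{X_+}*\eta,
\qquad X_\pm=X\left(1\pm\frac1{4T}\right).
\end{equation}

\subsection{Irreducible representations}
We recall Bargmann's classification; see~\cite[Chapter~VI]{Lang}. A nontrivial irreducible unitary representation of $G/\{\pm I\}$ belongs to the principal, complementary or discrete series. It has an orthonormal basis of vectors $e_n$, with $n$ in a subset of $\Z$, such that $k_\alpha$ multiplies $e_n$ by $e^{2in\alpha}$. We say that vectors with this property have \emph{type} $n$.

For complex $z$, let $U_z(g)f(\vv)=f(g^{-1}\vv)$ be the action on even functions on $\R^2\setminus\{0\}$ that are homogeneous of degree $-1-z$. Put
\[
f_n(r\vv_\beta)=r^{-1-z}e^{-2in\beta},
\qquad
\lambda_n(z)=\prod_{j=1}^{|n|}\frac{2j-1-z}{2j-1+z}.
\]
The principal series consists of the $U_z$ with $z\in i\R$, and the complementary series of the $U_z$ with $0<z<1$. In both cases $e_n=|\lambda_n(z)|^{-1/2}f_n$. Directly from the definition,
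\begin{equation}
\label{eq:lambda}
\begin{aligned}
|\lambda_n(z)|&\ll1+(1+|n|)^{-\re z}&&\text{for }|\re z|\le1/4,\\
\lambda_n(z)&\asymp(1+|n|)^{-z}&&\text{for }0\le z\le1/4.
\end{aligned}
\end{equation}
Also, $|\lambda_n(z)|$ is non-increasing in $|n|$ for $\re z\ge0$, and equals $1$ for $z\in i\R$. For any representation $U$ we write $U(F)=\int_GF(g)U(g)\,dg$.

\subsection{Spectral expansion}
Let $q$ be odd, and let $U$ be the action of $G$ by left translations on $\cH=L^2(G/\Lambda)$, where $G/\Lambda$ has total measure $J$. The space $\cH$ is the orthogonal sum of the constants, of multiples of discrete series representations, and of a direct integral of multiples of the $U_z$. The vector $e_0$ of $U_z$ has Laplace eigenvalue $(1-z^2)/4$. By Kim and Sarnak~\cite{KS}, the nonzero Laplace spectrum of a congruence subgroup is bounded below by $1/4-(7/64)^2$. So $z$ runs over the union of
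\[
\cZ_0=i[0,\infty)\qquad\text{and}\qquad\cZ_1=(0,7/32].
\]
The component at $z$ of a vector $v\in\cH$ has the form $\sum_ne_n\otimes v_n(z)$, with $v_n(z)$ in the multiplicity space. We let $\nu_{v,n}$ be the measure on $\cZ_0\cup\cZ_1$ with density $\|v_n(z)\|_2^2$ with respect to the measure of the direct integral.

Define
\[
(\cC v)(g)=\sum_{j=1}^Jc_q(\cR(\gamma_j))v(g\gamma_j),\qquad v\in\cH.
\]
This operator commutes with $U$, and it acts on each vector $(v(g\gamma_j))_{j=1}^J$ by the matrix $C$. By Lemma~\ref{lem:finite}~(i), its norm is at most $q^{3/2}$, and so
\begin{equation}
\label{eq:Cmeasure}
\nu_{\cC v,n}\le q^3\nu_{v,n}.
\end{equation}

For a bounded compactly supported $f$ on $G$, let $f^\Lambda(g)=\sum_{\gamma\in\Lambda}f(g\gamma)$. Then $U(F)f^\Lambda=(F*f)^\Lambda$ and
\[
(\cC f^\Lambda)(g)=\sum_{\gamma\in\Gamma}c_q(\cR(\gamma))f(g\gamma).
\]
If $f$ is supported in a fixed compact set, then $f(g\gamma)\ne0$ for only $O(1)$ elements $\gamma\in\Gamma$, uniformly in $g$. Thus $((\cC f^\Lambda)(g\gamma_j))_{j=1}^J$ is a combination of $O(1)$ columns of $C$ with coefficients $f(g\gamma)$. Applying the Cauchy--Schwarz inequality and integrating over $G/\Gamma$, we get
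\begin{equation}
\label{eq:local}
\|f^\Lambda\|_2\ll\|f\|_2,
\qquad
\|\cC f^\Lambda\|_2\ll\fc_q\|f\|_2.
\end{equation}

From now on, $u=\eta^\Lambda$. Unfolding gives
\begin{equation}
\label{eq:unfold}
\sum_{\gamma\in\Gamma}c_q(\cR(\gamma))(\eta*F*\eta)(\gamma)=\langle U(F)\cC u,u\rangle.
\end{equation}
The constant component of $u$ is $1/J$, and $\cC$ multiplies constants by $J\kappa_q$. Hence the constants contribute $\kappa_q\int_GF$ to~\eqref{eq:unfold}.

\section{Estimating the action of a ball}
\label{sec:ball}

\subsection{Principal and complementary series}
Fix $1<\sigma<3/2$ and put
\[
H_n(z)=1+|z|+|n|,
\qquad
W(z)=X^{\re z}\min\{\log X,\,1+|z|^{-1}\}.
\]
For a function $f(\alpha,\beta)$ which is $\pi$-periodic in each variable, let
\[
\widehat f(n,n')=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi f(\alpha,\beta)e^{2i(n'\alpha-n\beta)}\,d\alpha\,d\beta.
\]

\begin{lem}
\label{lem:convex}
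Let $|\re z|\le1/4$, $Z=1+|z|$ and $f=\rho^{-1-z}$. Then
\[
\sum_{n,n'}(Z+|n|+|n'|)^{2\sigma}|\widehat f(n,n')|^2\ll Z^{2\sigma}.
\]
\end{lem}

\begin{proof}
Let $D_h$ be the symmetric second difference of step $h$ in either variable. Since $\vv_{\beta+h}+\vv_{\beta-h}=2\vv_\beta\cos h$, the triangle inequality gives $D_h\rho\ge-h^2\rho$. As $D_h\rho$ has mean zero, its $L^1$-norm is $O(h^2)$. It is also $O(h)$ pointwise, so $\|D_h\rho\|_2^2\ll h^3$.

By Taylor's formula, $D_hf\ll Z|D_h\rho|+Z^2h^2$. Therefore $\|D_hf\|_2^2\ll(Zh)^3$ for $0<h\le1/Z$. Taking $h=1/N$ and using Parseval's identity, we obtain
\[
\sum_{N\le\max\{|n|,|n'|\}\le2N}|\widehat f(n,n')|^2\ll(Z/N)^3,\qquad N\ge Z.
\]
We sum over dyadic $N$ and use $\|f\|_2\ll1$ for the remaining terms.
\end{proof}

\begin{lem}
\label{lem:principal}
Let $z\in\cZ_0\cup\cZ_1$. For $|n|,|n'|\le X$ we have
\[
|\langle U_z(F)e_n,e_{n'}\rangle|\le a_{n,n'}+b_{n,n'}
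\]
with nonnegative numbers satisfying
\[
\sum_{n,n'}a_{n,n'}^2H_n(z)^\sigma H_{n'}(z)^\sigma\ll X^2W(z)^2,
\qquad
\sum_{n,n'}b_{n,n'}^2\ll X^{1/2}.
\]
\end{lem}

\begin{proof}
We first allow any $z$ with $|\re z|\le1/4$. For $g$ as in~\eqref{eq:Iwasawa} we have $g^{-1}\vv_\alpha=y^{-1}\vv_\beta$. Hence the coefficient of $f_{n'}$ in $U_z(F)f_n$ is a constant multiple of $\widehat{K_z}(n,n')$, where
\[
K_z(\alpha,\beta)=\int_0^\infty L(y,1/y)y^{z-1}\,dy.
\]
Here, with $\alpha'=\alpha+\pi/2$ and $\beta'=\beta+\pi/2$, we denote by $L(y,y')$ the measure of the set of $x\in\R$ with
\[
\|y\vv_\alpha\vv_\beta^t+x\vv_\alpha\vv_{\beta'}^t+y'\vv_{\alpha'}\vv_{\beta'}^t\|\le X.
\]

In the range $y\ge1$ we replace $L(y,1/y)$ by $L(y,0)$. This affects only the points $\vw=y\vv_\beta+x\vv_{\beta'}$ with $\|\vv_\alpha\vw^t\|=X+O(1)$. In polar coordinates $\vw=r\vv_{\beta+\vartheta}$, these points have $r$ in an interval of length $O(1)$, and $\cos\vartheta\gg1/X$. So the integral of $1/y$ over them is $O(\log X)$. Treating the range $y\le1$ symmetrically, we get
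\[
K_z=\int_1^\infty L(y,0)y^{z-1}dy+\int_1^\infty L(0,y)y^{-z-1}dy+O(X^{|\re z|}\log X).
\]

For $\re z>0$, let $M_1(z)$ and $M_2(z)$ be the integrals over $(0,\infty)$ of $L(y,0)y^{z-1}$ and $L(0,y)y^{z-1}$. In polar coordinates,
\begin{align*}
M_1(z)&=\frac{X^{1+z}}{1+z}\int_{-\pi/2}^{\pi/2}\rho(\alpha,\beta+\vartheta)^{-1-z}(\cos\vartheta)^{z-1}d\vartheta,\\
M_2(z)&=\frac{X^{1+z}}{1+z}\int_{-\pi/2}^{\pi/2}\rho(\alpha'+\vartheta,\beta')^{-1-z}(\cos\vartheta)^{z-1}d\vartheta.
\end{align*}
For $0\le y\le1$, both $L(y,0)$ and $L(0,y)$ equal $L(0,0)+O(y)$. Thus each $M_j(z)$ continues meromorphically to $\re z>-1$, and in our strip it differs from the corresponding integral over $(1,\infty)$ by $L(0,0)/z+O(1)$. The two polar terms cancel in $E_z=M_1(z)+M_2(-z)$. Hence $E_z$ is holomorphic in the strip, and
\begin{equation}
\label{eq:KE}
K_z=E_z+O(X^{|\re z|}\log X)
\end{equation}
uniformly in $\alpha$ and $\beta$.

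We now use the classical integral
\[
\int_{-\pi/2}^{\pi/2}(\cos\vartheta)^{z-1}e^{2in\vartheta}d\vartheta=(-1)^n\lambda_n(z)\mathrm B(z/2,1/2),
\]
where $\mathrm B$ is the Beta function. By analytic continuation, for $z\ne0$,
\[
\bigl|\widehat{M_1(z)}(n,n')\bigr|
=\left|\frac{X^{1+z}}{1+z}\,\mathrm B(z/2,1/2)\lambda_n(z)\widehat{\rho^{-1-z}}(n,n')\right|.
\]
The same formula holds for $M_2(z)$ with $\lambda_{n'}$ in place of $\lambda_n$. By Stirling's formula, $\mathrm B(z/2,1/2)\ll|z|^{-1}+|z|^{-1/2}$. Since $\sigma<3/2$, Lemma~\ref{lem:convex} and~\eqref{eq:lambda} show that
\[
\Biggl(\sum_{|n|,|n'|\le X}(1+|z|+|n|+|n'|)^{2\sigma}|\widehat{E_z}(n,n')|^2\Biggr)^{1/2}
\ll X^{1+|\re z|}(1+|z|^{-1}).
\]
For $|z|\le1/\log X$ we apply the maximum principle, on the disc of this radius, to the holomorphic vector with entries $(1+|n|+|n'|)^\sigma\widehat{E_z}(n,n')$. This gives the bound $O(X\log X)$ there. Altogether, the left-hand side is $O(XW(z))$ for $z\in\cZ_0\cup\cZ_1$.

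For these $z$, the error in~\eqref{eq:KE} is $O(X^{1/4})$, so the squares of its Fourier coefficients sum to $O(X^{1/2})$. As
\[
\langle U_z(F)e_n,e_{n'}\rangle\ll|\lambda_{n'}(z)/\lambda_n(z)|^{1/2}|\widehat{K_z}(n,n')|,
\]
the result follows for the entries with $|n'|\ge|n|$. For the other entries we pass to the adjoint operator. This replaces $F(g)$ by $F(g^{-1})$, that is, it replaces our norm by the norm $\|\adj g\|$.
\end{proof}

\subsection{Discrete series}

\begin{lem}
\label{lem:discrete}
For any discrete series representation $V$ of $G/\{\pm I\}$ and any $M\ge1$,
\[
\sum_{|n|,|n'|\le M}|\langle V(F)e_n,e_{n'}\rangle|^2\ll M^2(\log X)^6.
\]
\end{lem}

\begin{proof}
For $k\ge1$, let $V_k$ be the irreducible unitary representation of $G$ with lowest weight $k$. It is tempered, so by~\cite[Theorem~2]{CHH} its matrix coefficients between unit eigenvectors of the rotations are bounded by $\Xi(g)$.

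By symmetry we may assume that $V=V_k$ with $k\ge2$ even. The product of the lowest weight vectors generates a copy of $V_k$ in $V_1\otimes V_{k-1}$. In it, $e_n$ is a combination of at most $n$ orthonormal products of weight vectors. Hence
\[
|\langle V(g)e_n,e_{n'}\rangle|\le(nn')^{1/2}\,\Xi(g)^2.
\]
In the coordinates~\eqref{eq:Cartan}, integration over $\alpha$ and $\beta$ produces the Fourier coefficients of the bounded function $F(k_\alpha a(s)k_{-\beta})$. By Minkowski's inequality, Parseval's identity and~\eqref{eq:Xi}, the square root of our sum is
\[
\ll M\int_1^{O(X)}\Xi(a(s))^2s\,ds\ll M(\log X)^3.\qedhere
\]
\end{proof}

\section{Estimating the spectral measures}
\label{sec:measure}

\subsection{A bound of Weyl type}

\begin{lem}
\label{lem:Weyl}
For $N\ge1$ and $v\in\cH$ put
\[
\Theta_v(N)=\sum_n\nu_{v,n}\bigl(\{z\in\cZ_0:~H_n(z)\le N\}\bigr).
\]
Then $\Theta_u(N)\ll\min\{N,T\}^3$ and $\Theta_{\cC u}(N)\ll\fc_q^2\min\{N,T\}^3$.
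\end{lem}

\begin{proof}
The operator $U_z(\eta_h)$ commutes with rotations. So it multiplies $e_n$ by the scalar
\[
\int_G\eta_h(g)f_n(g^{-1}\vv_0)\,dg=1+O(hH_n(z)).
\]
Let $h$ be a sufficiently small constant multiple of $1/N$. Then $\Theta_v(N)\le4\|U(\eta_h)v\|_2^2$. It remains to apply~\eqref{eq:local} to $f=\eta_h*\eta$, for which
\[
\|f\|_2\le\min\{\|\eta_h\|_2,\|\eta\|_2\}\ll\min\{N,T\}^{3/2}.\qedhere
\]
\end{proof}

\subsection{The bottom of the spectrum}
We now treat the values of $z$ for which $W(z)$ is large.

\begin{lem}
\label{lem:bottom}
Let $q\le X$ be odd, let $|n|\le X$ and put $Y=1+|n|$.
\begin{itemize}
\item[(i)] We have
\[
\int_{\cZ_1}W\,d\nu_{u,n}\le YX^{o(1)}\left(1+(X/q^2)^{7/32}\right).
\]
\item[(ii)] If $q\ge X^{3/5}$ and $|n|\le X^{1/50}$, then, for an absolute constant $c_1>0$,
\[
\int_{\cZ_1}W\,d\nu_{u,n}\ll\frac1{\log X},
\qquad
\int_{\substack{z\in\cZ_0\\|z|\le c_1/\log(2Y)}}W^2\,d\nu_{u,n}\ll\cL.
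\]
\end{itemize}
\end{lem}

\begin{proof}
Let $2Y^{1/2}\le S\le X^2$ and define
\[
w(k_\alpha a(s)k_\beta)=\one_{S\le s\le2S}\,e^{-2in\beta}.
\]
The operator $U_z(w)$ annihilates $e_{n'}$ for $n'\ne n$, and maps $e_n$ to a constant multiple of $\Phi(z)e_0$, where
\[
\Phi(z)=\int_S^{2S}\langle U_z(a(s))e_n,e_0\rangle(s-s^{-3})\,ds.
\]

Now $|w*\eta|\le1$, and $w*\eta$ is supported on $|g|\le S'$ for some $S'\ll S$. Therefore
\[
\int|\Phi|^2d\nu_{u,n}\ll\|(w*\eta)^\Lambda\|_2^2
\le\sum_{\gamma\in\Lambda}\vol\{g:~|g|\le S',\ |g\gamma|\le S'\}.
\]
Only $|\gamma|\ll S^2$ can contribute. The four matrices with $\cR(\gamma)=2$ give $O(S^2)$. For $g$ as in~\eqref{eq:Cartan} we have $|g\gamma|\ge s|\gamma^t\vv_\beta|$, so each volume is at most
\[
S'\int_{|g|\le S'}|g\gamma|^{-1}dg\ll S^2\,\Xi(\gamma^t).
\]
By Lemma~\ref{lem:finite}~(iii), the values $\cR(\gamma)\ne2$ exceed $q$ and lie in $2^{\omega(q)}$ residue classes modulo $q^2$. Summing over these values with the help of~\eqref{eq:fibre} and~\eqref{eq:Xi}, we obtain
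\begin{equation}
\label{eq:density}
\int|\Phi|^2d\nu_{u,n}\ll S^2+S^2X^{o(1)}\left(q^{-1/2}+S^2q^{-2}\right).
\end{equation}

Next we bound $|\Phi(z)|$ from below. By unitarity,
\[
\langle U_z(a(s))e_n,e_0\rangle=|\lambda_n(z)|^{1/2}\,\overline{\phi(z,s)},
\]
where
\[
\phi(z,s)=\frac1\pi\int_0^\pi|a(s)\vv_\alpha|^{-1-z}e^{2in\alpha}d\alpha.
\]
We have $|a(s)\vv_\alpha|=\frac12(s+1/s)|1+te^{2i\alpha}|$ with $t=(s^2-1)/(s^2+1)$. For real $0\le z\le1/4$, the binomial series gives
\[
(-1)^n\phi(z,s)=\left(\frac{s+1/s}2\right)^{-1-z}\sum_{j\ge0}b_jb_{j+|n|}t^{2j+|n|},
\]
where $b_j\asymp(1+j)^{(z-1)/2}$ are the Taylor coefficients of $(1-x)^{-(1+z)/2}$. All terms are positive. Keeping those with $|n|\le j\le S^2$ and using~\eqref{eq:lambda}, we find
\begin{equation}
\label{eq:Phi}
|\Phi(z)|\gg S^{1-z}Y^{-z/2}\int_Y^{S^2}y^{z-1}dy\ge S\int_1^{S/\sqrt Y}y^{z-1}dy.
\end{equation}

To prove~(i), take $S=2q\sqrt Y$. Then $|\Phi(z)|\gg Sq^z$ on $\cZ_1$, so~\eqref{eq:density} gives
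\[
\int_{\cZ_1}q^{2z}d\nu_{u,n}\le YX^{o(1)}.
\]
Since $W(z)\le X^z\log X$ and $z\le7/32$, part~(i) follows.

Under the assumptions of~(ii), the right-hand side of~\eqref{eq:density} is $O(S^2)$ for all $S\le X^{11/20}$. For $S=X^{11/20}$ we have $S/\sqrt Y\ge X^{53/100}$. Restricting the last integral in~\eqref{eq:Phi} to $y\ge X^{1/2}$, we get $|\Phi(z)|\gg SX^{z/2}\log X$. Thus
\[
\int_{\cZ_1}X^zd\nu_{u,n}\ll(\log X)^{-2},
\]
which implies the first bound.

Now let $2Y\le S\le X^{1/2}$. By~\eqref{eq:Phi}, $|\Phi(0)|\gg S\log S$. For $z\in\cZ_0$, the inequalities $1/s\le|a(s)\vv_\alpha|\le s$ and~\eqref{eq:Xi} give
\[
\Phi(z)-\Phi(0)\ll|z|S(\log S)^2.
\]
So $|\Phi(z)|\gg S\log S$ for $|z|\le c_1/\log S$, with a suitable $c_1>0$. Varying $S$ in~\eqref{eq:density}, we conclude that
\[
\nu_{u,n}\bigl(\{z\in\cZ_0:~|z|\le y\}\bigr)\ll y^2,
\qquad
\frac{2c_1}{\log X}\le y\le\frac{c_1}{\log(2Y)}.
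\]
Hence the range $|z|\le2c_1/\log X$, and each of the $O(\cL)$ dyadic ranges above it, contributes $O(1)$ to the second integral in~(ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:Am}}

\subsection{Counting with smooth cut-offs}
Put
\[
\Delta_q(X,T)=\sum_{\gamma\in\Gamma}c_q(\cR(\gamma))(\eta*F_X*\eta)(\gamma)-\kappa_q\int_GF_X(g)\,dg.
\]

\begin{lem}
\label{lem:smooth}
Let $q\le X$ be odd and $1\le T\le2X^{2/5}$.
\begin{itemize}
\item[(i)] We have
\[
|\Delta_q(X,T)|\le q^{3/2}X^{1+o(1)}\left(T^{3/2}+T^{1/2}(X/q^2)^{7/32}\right).
\]
\item[(ii)] If $q\ge X^{3/5}$ and $T\le X^{1/100}$, then
\[
\Delta_q(X,T)\ll q^{3/2}XT^{8/5}\cL^3\left(2^{-\omega(q)/2}+\frac1{\log X}\right).
\]
\end{itemize}
\end{lem}

\begin{proof}
Fix $0<\varepsilon\le1/100$, and set $\sigma=3/2-\varepsilon$ and $M=TX^\varepsilon$. The quantity $\Delta_q(X,T)$ is the contribution of the non-constant spectrum to~\eqref{eq:unfold}.

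By~\eqref{eq:local}, for every fixed integer $A\ge0$ the $A$th derivative of $U(k_\alpha)u$ with respect to $\alpha$ has norm $O(T^{3/2+A})$. So the part of $u$ with types $|n|>M$ has norm $O(T^{3/2}X^{-A\varepsilon})$. Taking $A$ large, we can remove it from~\eqref{eq:unfold} with an error $O(1)$.

To the remaining part we apply Lemmas~\ref{lem:principal} and~\ref{lem:discrete} and the Cauchy--Schwarz inequality, first in $(n,n')$ and then in $z$. On $\cZ_1$ we also use~\eqref{eq:Cmeasure}. Since $\|\cC u\|_2\|u\|_2\ll q^{3/2}T^3$, this yields
\begin{equation}
\label{eq:Delta}
\begin{split}
\Delta_q(X,T)\ll{}&X(I_1I_2)^{1/2}+q^{3/2}XI_3\\
&+q^{3/2}T^3\left(X^{1/4}+M(\log X)^3\right),
\end{split}
\end{equation}
where
\begin{gather*}
I_1=\sum_{|n|\le M}\int_{\cZ_0}H_n^{-\sigma}d\nu_{\cC u,n},
\qquad
I_2=\sum_{|n|\le M}\int_{\cZ_0}W^2H_n^{-\sigma}d\nu_{u,n},\\
I_3=\sum_{|n|\le M}\int_{\cZ_1}WH_n^{-\sigma}d\nu_{u,n}.
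\end{gather*}

Lemma~\ref{lem:Weyl}, summed over dyadic $N$, gives
\[
I_1\ll\fc_q^2T^{3-\sigma},\qquad I_2\ll T^{3-\sigma}(\log X)^2.
\]
Lemma~\ref{lem:bottom}~(i) gives
\[
I_3\le M^{2-\sigma}X^{o(1)}\left(1+(X/q^2)^{7/32}\right).
\]
We substitute these bounds in~\eqref{eq:Delta} and use $\fc_q\le q^{3/2}$ and $T^{5/2}\ll X$. As $\varepsilon$ is arbitrary, we obtain~(i).

For~(ii) take $\varepsilon=1/100$, so that $M\le X^{1/50}$. Since $\sigma>1$, Lemma~\ref{lem:bottom}~(ii) shows that $I_3\ll1/\log X$. It also shows that the ranges $|z|\le c_1/\log(2+2|n|)$ contribute $O(\cL)$ to $I_2$ in total. Outside these ranges $W(z)\ll\log(2H_n(z))$, so Lemma~\ref{lem:Weyl} gives
\[
I_2\ll T^{3-\sigma}(\log2T)^2+\cL\ll T^{8/5}\cL.
\]
The last term of~\eqref{eq:Delta} is $O(q^{3/2}X^{1/2})$. Now~(ii) follows from Lemma~\ref{lem:finite}~(ii).
\end{proof}

\subsection{Counting with sharp cut-offs}
For odd $m$, put
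\[
R_m(X)=A_m(X)-\beta_mc_0X^2.
\]
By~\eqref{eq:Ram}, \eqref{eq:vol} and~\eqref{eq:sandwich}, for $1\le T\le X$ we have
\begin{equation}
\label{eq:sharp}
R_m(X)\ll\frac{\beta_mX^2}T+\frac1m\sum_\pm\sum_{q\mid m}|\Delta_q(X_\pm,T)|.
\end{equation}
For $m\le X^{2/3}$ we choose $T=X^{2/5}m^{-3/5}$. Then, for $q\mid m$,
\[
q^{3/2}(X/q^2)^{7/32}\le m^{3/2}(X/m^2)^{7/32}\le m^{3/2}T.
\]
So Lemma~\ref{lem:smooth}~(i) bounds~\eqref{eq:sharp} by $X^{o(1)}(X^2/(mT)+m^{1/2}XT^{3/2})$, that is,
\begin{equation}
\label{eq:Rm}
|R_m(X)|\le m^{-2/5}X^{8/5+o(1)}.
\end{equation}
For $m>X^{2/3}$ the same bound follows from Lemma~\ref{lem:upper} and the bound on $\beta_m$. The case $m=1$ reads
\begin{equation}
\label{eq:N}
N(X)=c_0X^2+O\bigl(X^{8/5+o(1)}\bigr).
\end{equation}
Together, \eqref{eq:Rm} and~\eqref{eq:N} prove Theorem~\ref{thm:Am}.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Small and large square divisors}
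By~\eqref{eq:Mobius} and~\eqref{eq:N}, it is enough to show that
\begin{equation}
\label{eq:goal}
\sum_{d\text{ odd}}\mu(d)^2|R_{d^2}(X)|\ll X^{5/3}(\log X)^{-1/10}.
\end{equation}
Let $\delta=1/1000$. By~\eqref{eq:Rm}, the terms with $d\le X^{1/3-\delta}$ contribute at most $X^{5/3-\delta/5+o(1)}$. By Lemma~\ref{lem:upper} and the bound on $\beta_m$, those with $d>X^{1/3+\delta}$ contribute at most $X^{5/3-\delta+o(1)}$.

\subsection{Square divisors of critical size}
Put
\[
\xi(d)=2^{-\omega(d)/2}+\frac1{\log X}.
\]

\begin{lem}
\label{lem:critical}
For odd squarefree $d$ with $X^{1/3-\delta}<d\le X^{1/3+\delta}$,
\[
R_{d^2}(X)\ll\frac{X^2\cL^3}{d^2}\min\left\{1,\frac{d^3\xi(d)}X\right\}^{5/13}.
\]
\end{lem}

\begin{proof}
If $d^3\xi(d)\ge X$, this follows from the second bound of Lemma~\ref{lem:upper}. Otherwise we apply~\eqref{eq:sharp} with $m=d^2$ and
\[
T=\left(\frac X{d^3\xi(d)}\right)^{5/13},
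\]
so that $1\le T\le X^{1/500}$. By Lemma~\ref{lem:smooth}~(i), the divisors $q<X_\pm^{3/5}$ contribute at most
\[
d^{-2}X^{19/10+o(1)}T^{3/2}\ll X^2/(d^2T).
\]
For the other divisors we use Lemma~\ref{lem:smooth}~(ii), noting that
\[
\sum_{q\mid d^2}q^{3/2}2^{-\omega(q)/2}
=d^32^{-\omega(d)/2}\prod_{p\mid d}\left(1+p^{-3/2}+\sqrt2\,p^{-3}\right)
\ll d^32^{-\omega(d)/2}
\]
and $\sum_{q\mid d^2}q^{3/2}\ll d^3$. Hence
\[
R_{d^2}(X)\ll\cL^3\left(\frac{X^2}{d^2T}+d\,\xi(d)XT^{8/5}\right).
\]
For our choice of $T$ the two terms are equal, and the result follows.
\end{proof}

\subsection{Completion of the proof}
For any fixed $0<\theta\le5/13$, Lemma~\ref{lem:critical} gives
\[
R_{d^2}(X)\ll\cL^3X^{2-\theta}d^{3\theta-2}\xi(d)^\theta.
\]
We use the standard bound
\[
\sum_{d\le D}b^{\omega(d)}\ll D(\log D)^{b-1},
\]
valid for fixed $b>0$; see~\cite[Theorem~III.3.5]{Ten}. It shows that the part of the critical range with $D<d\le2D$ contributes to~\eqref{eq:goal}
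\[
\ll\cL^3X^{5/3}\left(DX^{-1/3}\right)^{3\theta-1}\left((\log X)^{2^{-\theta/2}-1}+(\log X)^{-\theta}\right).
\]
We take $\theta=5/13$ when $D\le X^{1/3}$ and $\theta=8/25$ when $D>X^{1/3}$. In both cases the factors $(DX^{-1/3})^{3\theta-1}$ have a bounded sum over dyadic $D$. Since
\[
1-2^{-4/25}=0.1049\ldots>1/10,
\]
we obtain~\eqref{eq:goal}, and with it Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:omega}}
We show that $\Ssq(X)-\fS N(X)$ has jumps of size $\gg n$ at infinitely many integers $X=n$.

For $n\ge2$, a matrix $\gamma\in\Gamma$ with $\|\gamma\|_\infty=n$ has exactly one entry equal to $\pm n$. Multiplication on either side by $k_{\pi/2}$ preserves both $\cR$ and the norm. So the jump at $n$ equals
\[
8\sum_{\gamma\in\mathcal T_n}\left(\mu(\cR(\gamma))^2-\fS\right),
\]
where $\mathcal T_n$ is the set of the $4\varphi(n)$ matrices in $\Gamma$ with $a_1=n$ and $|a_2|,|a_3|<n$.

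For odd $p$, let $\beta(p,a)$ be the proportion of matrices with $\cR(g)\equiv0\bmod p^2$ among those $g\in\cG_{p^2}$ with $a_1\equiv a\bmod p^2$. Then $\beta_{p^2}$ is an average of the $\beta(p,a)$ with positive weights. If $5\mid a_1$, then $a_2^2+a_3^2\equiv\pm2\bmod5$, so $5\nmid\cR(g)$. Thus $\beta(5,0)=0<\beta_{25}$, and $\beta(5,a)>\beta_{25}$ for some $a$. At every other odd prime we choose a class with $\beta(p,a)\ge\beta_{p^2}$. For a sufficiently large fixed $P$ this gives a class $a$ modulo $q=\prod_{2<p\le P}p^2$ with
\[
\fS'=\prod_{2<p\le P}(1-\beta(p,a))<\fS.
\]

Put $n_1=\gcd(a,q)$. By Dirichlet's theorem there are infinitely many primes $\ell\nmid q$ with $n=n_1\ell\equiv a\bmod q$. We claim that, as $\ell\to\infty$, the set $\mathcal T_n$ equidistributes among the elements of $\cG_q$ with upper left entry $n$.

Take such an element, with remaining entries $b_2,b_3,b_4$, and write $1+b_2b_3-nb_4=qt$. Its lifts to $\mathcal T_n$ correspond to the pairs $a_2=b_2+qx$, $a_3=b_3+qy$ in $(-n,n)$ with
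\[
t+b_3x+b_2y\equiv0\bmod n_1,
\qquad
a_2a_3\equiv-1\bmod\ell.
\]
Since $\gcd(b_2,n_1)=1$, the first congruence has $n_1$ solutions $(x,y)$ modulo $n_1$. For each of them, completion of sums and the Weil bound~\cite[Corollary~11.12]{IK} show that the second has $4\ell/q^2+O(\ell^{1/2}(\log\ell)^2)$ solutions in the required range. This proves the claim.

Hence $\cR(\gamma)$ is squarefree for a proportion at most $\fS'+o(1)$ of $\mathcal T_n$. As $\varphi(n)\gg n$ for these $n$, the result follows.

\section{Comments}
Taking $\theta$ closer to $1/3$ for $D>X^{1/3}$ replaces $1/10$ in Theorem~\ref{thm:main} by any number less than $1-2^{-1/6}=0.109\ldots$. For fixed $k\ge3$, Theorem~\ref{thm:Am} and M\"obius inversion count the $k$-free values of $\cR(\gamma)$ with error term $O(X^{8/5+o(1)})$.

Our argument does not give a power saving over $X^{5/3}$. For a prime $d$ of size $X^{1/3}$, Lemma~\ref{lem:critical} is no better than the upper bound of Lemma~\ref{lem:upper}. Further progress seems to require cancellation either between different representations in~\eqref{eq:unfold} or between different values of $d$.

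\begin{thebibliography}{99}

\bibitem{BKS}
J. Bourgain, A. Kontorovich and P. Sarnak,
Sector estimates for hyperbolic isometries,
\emph{Geom. Funct. Anal.} \textbf{20} (2010), 1175--1200.

\bibitem{CHH}
M. Cowling, U. Haagerup and R. Howe,
Almost $L^2$ matrix coefficients,
\emph{J. Reine Angew. Math.} \textbf{387} (1988), 97--110.

\bibitem{FI}
J. B. Friedlander and H. Iwaniec,
Hyperbolic prime number theorem,
\emph{Acta Math.} \textbf{202} (2009), 1--19.

\bibitem{GN}
A. Gorodnik and A. Nevo,
Counting lattice points,
\emph{J. Reine Angew. Math.} \textbf{663} (2012), 127--176.

\bibitem{GM1}
L. Grimmelt and J. Merikoski,
Twisted correlations of the divisor function via discrete averages of $\mathrm{SL}_2(\R)$ Poincar\'e series,
\emph{Preprint}, 2024, arXiv:2404.08502.

\bibitem{GM2}
L. Grimmelt and J. Merikoski,
Weighted averages of $\mathrm{SL}_2(\R)$ automorphic kernel, Part~I: non-oscillatory functions,
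\emph{Preprint}, 2025, arXiv:2505.00489.

\bibitem{HK}
J. Hong and A. Kontorovich,
Almost prime coordinates for anisotropic and thin Pythagorean orbits,
\emph{Israel J. Math.} \textbf{209} (2015), 397--420.

\bibitem{Hux}
M. N. Huxley,
Exceptional eigenvalues and congruence subgroups,
\emph{Contemp. Math.} \textbf{53} (1986), 341--349.

\bibitem{IK}
H. Iwaniec and E. Kowalski,
\emph{Analytic number theory},
Amer. Math. Soc., Providence, RI, 2004.

\bibitem{KS}
H. H. Kim and P. Sarnak,
Refined estimates towards the Ramanujan and Selberg conjectures, Appendix~2 to H. H. Kim, Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$,
\emph{J. Amer. Math. Soc.} \textbf{16} (2003), 139--183.

\bibitem{Lang}
S. Lang,
\emph{$\mathrm{SL}_2(\R)$},
Grad. Texts in Math., vol.~105, Springer, 1985.

\bibitem{NT}
M. Nair and G. Tenenbaum,
Short sums of certain arithmetic functions,
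\emph{Acta Math.} \textbf{180} (1998), 119--144.

\bibitem{SaXu}
P. Sarnak and X. Xue,
Bounds for multiplicities of automorphic representations,
\emph{Duke Math. J.} \textbf{64} (1991), 207--227.

\bibitem{Sed}
A. Sedunova,
On the hyperbolic prime number theorem,
\emph{Preprint}, 2026, arXiv:2609.28200.

\bibitem{SX}
I. E. Shparlinski and Y. Xiao,
Arithmetic structure of $L_2$-norms of $\mathrm{SL}_2(\Z)$ matrices,
\emph{Preprint}, 2026, arXiv:2609.21460.

\bibitem{Ten}
G. Tenenbaum,
\emph{Introduction to analytic and probabilistic number theory},
3rd ed., Amer. Math. Soc., Providence, RI, 2015.

\bibitem{Vinh}
L. A. Vinh,
The Szemer\'edi--Trotter type theorem and the sum-product estimate in finite fields,
\emph{European J. Combin.} \textbf{32} (2011), 1177--1181.

\end{thebibliography}
\end{document}
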